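# Optimal Three-Dimensional Quantum Annealing Architectures with Ising Quantum Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum annealer with short-range interactions pays for all-to-all connectivity in the number $V$ of physical spins and in the strength $J$ of its couplings. For $N$ logical spins, established architectures use at least of order $N^2$ spins, with worst-case couplings at least linear in $N$. We construct a nearest-neighbor Ising model on the cubic lattice with $V\simeq3N^2$ and $J\simeq2N^{2/3}$, in which each logical spin is a net of ferromagnetic wires. Adding spins lowers $J$ to a constant along the curve $VJ=O(N^{8/3})$. We prove that this curve is optimal among local encodings, and that every planar local encoding has $VJ=\Omega(N^3)$. For all-to-all $p$-body interactions the optimum is $V=\Theta(N^p)$ with $J=\Theta(N^{p/3})$. For any graph with $m\ge N$ edges we achieve $V=O(N\sqrt m)$ with $J=O((m/N)^{2/3})$.

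## I. Introduction

Quantum annealing searches for the solution of an optimization problem in the ground state of an Ising Hamiltonian [1,2]. The Hamiltonians of interest often couple all pairs of spins, while the hardware couples only neighbors. The problem must therefore be encoded in a larger system held together by energy penalties. Physical couplings are bounded, so a large penalty forces the problem itself to be scaled down toward the thermal energy.

Planar encodings with $O(N^2)$ spins include minor embedding [3], the parity architecture [4], Rydberg crossing lattices [5] and a degree-three layout [6]. The penalties of minor embedding grow linearly with $N$ in the worst case [3,7], and uniform parity constraints must grow quadratically [8]. Later work optimized the penalty for a given embedding [9,10] or reinforced the chains by a constant number of parallel bonds [11].

Qiu, Zoller and Li [12] proposed using the third dimension available in atomic arrays, and their quantum wires remain under study [13]. Their nearest-neighbor architecture has $\Theta(N^3)$ spins, and its correctness is guaranteed when the couplings between duplicated qubits exceed $N-1$. It thus improves on the planar schemes in neither resource.

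Here we show that the third dimension does give a polynomial advantage, and we determine its size.

| Architecture | Spins $V$ | Coupling $J$ |
|---|---|---|
| Planar minor embedding [3] | $\Theta(N^2)$ | $\Theta(N)$ |
| Parity, uniform constraints [4,8] | $\Theta(N^2)$ | $\Theta(N^2)$ |
| 3D quantum wires [12] | $\Theta(N^3)$ | $O(N)$ |
| This work, fewest spins | $(3+o(1))N^2$ | $(2+o(1))N^{2/3}$ |
| This work, bounded couplings | $(3+o(1))N^{8/3}$ | $3$ |

To our knowledge, the fourth row is the first encoding with $O(N^2)$ spins and sublinear worst-case couplings. A cut through the device may have to withstand an energy of order $N^2$. A square of $N^2$ spins offers $N$ bonds across the cut, whereas a cube offers $N^{4/3}$. This surface-to-volume count is familiar from fat-tree networks [14]. The task is to put all of these bonds to use while every pair of logical spins still meets.

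## II. Quantum Hamiltonian construction

The cost function on spins $s_1,\dots,s_N=\pm1$ is

$$E(s)=\sum_{1\le|\alpha|\le p}K_\alpha\prod_{i\in\alpha}s_i,\qquad |K_\alpha|\le1. \tag{1}$$

The bound on $K_\alpha$ sets the energy unit. The order $p\ge2$ is fixed, and implied constants may depend on it. For $p=2$ we write $b_i$ and $K_{ij}$ for the coefficients.

The annealer interpolates from a uniform transverse field to a diagonal Hamiltonian $H_P$, which we treat as a function of the physical configuration $\sigma$. In our constructions $H_P$ contains fields and nearest-neighbor Ising couplings on the cubic lattice, all of magnitude at most $J$.

We say that $H_P$ *encodes* $E$ if there are code states $\sigma(s)$ such that

- **(E1)** $H_P(\sigma(s))=E(s)$, up to a constant independent of $s$;
- **(E2)** $\sigma(s)$ is a ground state of $H_P$ whenever $s$ minimizes $E$.

Our encodings have a stronger property. Each comes with a list of readout rules $\sigma\mapsto\hat s(\sigma)$ and an integer defect count $n_D(\sigma)\ge0$ that vanishes exactly on code states. We say that the encoding has *margin* $\Lambda>0$ if, with the constant in (E1) removed,

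$$H_P(\sigma)\ \ge\ \langle E(\hat s(\sigma))\rangle+2\Lambda\,n_D(\sigma)\qquad\text{for all }\sigma. \tag{2}$$

The brackets denote the average over readout rules.

Equation (2) implies (E2). It also implies that the physical and logical spectra coincide below $\min E+2\Lambda$, including multiplicities. For any output state of the annealer, adiabatic or not, a randomly chosen readout has expected cost at most the mean physical energy.

### A. Local Hamiltonian construction

**Theorem 1.** *Let $a$ be odd, $N\le a^3$, $M\ge1$ an integer and $\Lambda>0$. A single layout encodes every two-body cost function with margin $\Lambda$, using*

$$V\le 3Ma^5(a+1)+6a^4,\qquad J=\frac{2a^2}{M}+\Lambda. \tag{3}$$

The last two rows of the table follow by taking the least admissible $a$, $\Lambda=1$, and $M=1$ or $M=a^2$.

*Geometry.* We use three families of straight rods,

$$X(v,k)=\{(x,\,2v,\,2k+1)\},\quad Y(u,k)=\{(2u+1,\,y,\,2k)\},\quad Z(u,v)=\{(2u,\,2v+1,\,z)\},$$

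where the free coordinate runs across the device. We call $k$ the level. Parities show that the rods are disjoint. For all $u,v,k$, a lattice bond joins each of the pairs

$$X(v,k),Y(u,k);\quad X(v,k),Y(u,k+1);\quad Y(u,k),Z(u,v);\quad Z(u,v),X(v,k). \tag{4}$$

We call this arrangement a woodpile. Bonds that are not assigned a coupling below carry none.

Label the logical spins by $(c,u)$, with class $0\le c<a$ and position $0\le u<a^2$. Unused labels are deleted.

Consider the complete graph on the classes, with a loop at every class. It has $S=a(a+1)/2$ edges. All its degrees are even, so it has a closed Euler tour $c_0,c_1,\dots,c_S=c_0$, which we continue periodically.

The device occupies $0\le x,y<2a^2$ and the levels $0\le k\le MS$. Each level contains $6a^4$ rod sites, which gives the count in Eq. (3).

*Nets.* The logical spin $(c,u)$ owns

- the rods $X(u,k)$ and $Y(u,k)$ on every level with $c_k=c$;
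- the $a$ pillars $Z(u,c+ag)$, for $0\le g<a$.

We put a ferromagnetic coupling $J$ on every bond along these rods, on the *joint* between $X(u,k)$ and $Y(u,k)$, and on the *tie* between each such $Y$ rod and each of the $a$ pillars. Every logical spin is then a connected net. In a code state all sites of net $i$ equal $s_i$. We let $n_D$ be the number of broken ferromagnetic bonds.

*Programming.* Fix a period $0\le q<M$ and two logical spins. Their classes are consecutive at exactly one step $k$ with $qS\le k<(q+1)S$. Name the spins $(c_k,u)$ and $(c_{k+1},u')$, taking $u<u'$ if the classes agree. We place $1/M$ times their coupling on the bond between $X(u,k)$ and $Y(u',k+1)$, and call this bond a *contact*. Each $X$ or $Y$ rod carries at most $a^2$ contacts.

There are $aM$ readouts, labeled $(q,g)$. Readout $(q,g)$ reads spin $i=(c,u)$ from the pillar $Z(u,c+ag)$ at height $z=2qS$. We put a field $b_i/(aM)$ on each of these sites. Up to a constant,

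$$H_P=2Jn_D+H_{\rm contact}+H_{\rm field}, \tag{5}$$

and (E1) holds.

*Proof of the margin.* The field term equals the readout average of $\sum_ib_i\hat s_i$ exactly, so only the contacts need attention.

Fix a readout $(q,g)$ and a contact of period $q$. Connect each end of the contact to the readout site of its own net by the following path. If the end lies on an $X$ rod, follow that rod to the joint and cross it. Then follow the $Y$ rod to pillar $g$, cross the tie, and descend to height $2qS$.

An end can differ from its readout site only if its path contains a broken bond. For a contact with end spins $\sigma,\sigma'$ that represents $K_{ij}$, this gives

$$K_{ij}\hat s_i\hat s_j-K_{ij}\sigma\sigma'\le2\times(\text{number of broken bonds on the two paths}). \tag{6}$$

Sum Eq. (6), with weight $1/(aM)$, over all readouts and all contacts of their periods. Define the *load* of a bond as the total weight of the paths through it.

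- An $X$ bond or a joint serves at most $a^2$ contacts, each with $a$ values of $g$. Its load is at most $a^2/M$.
- A $Y$ bond or a tie serves at most $2a^2$ contacts, each with at most $a$ values of $g$. Its load is at most $2a^2/M$.
- A pillar bond serves one period and one value of $g$, hence at most $N-1$ paths. Its load is at most $a^2/M$.

Consequently

$$\langle E(\hat s)\rangle\le H_{\rm contact}+H_{\rm field}+\frac{4a^2}{M}\,n_D.$$

Combining this with Eqs. (3) and (5) proves Eq. (2). ∎

The saving in $J$ comes from the pillars, which share the load of a logical spin. The additional periods act as replicas, in the spirit of nested annealing correction [15].

### B. Engineering $p$-body interactions

**Theorem 2.** *For every integer $M\ge1$ and every $\Lambda>0$, a single layout encodes all cost functions (1) with margin $\Lambda$, using $V=O(MN^p)$ and $J=O(N^{p/3}/M+\Lambda)$.*

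The proof uses three known devices: auxiliary spins for half-size products [16], expanders that enforce agreement among copies [17], and three-dimensional routing [18]. We need the following fact [19, Lemma 2.1]. There are constants $d_0$ and $0<\eta\le1$ such that, for every size, one can efficiently construct a graph of degree at most $d_0$ in which each set $U$ of at most half the vertices has at least $\eta|U|$ outgoing edges.

A *wire model* for $E$ is a two-body energy $E_{\rm wire}(\tau)$ whose spins $\tau_w$ carry labels $\alpha(w)$ with $1\le|\alpha(w)|\le p$. Substituting $\tau_w=\prod_{i\in\alpha(w)}s_i$ must give $E(s)$. We also require a wire labeled $\{i\}$ for each $i$.

**Lemma.** *Suppose that the couplings and field of each wire have total magnitude at most $J_0$. Suppose that the wires occupy disjoint connected sets in a woodpile of side $O(\ell)$, each set containing a whole $X$ rod. Suppose finally that coupled wires touch, apart from a set of couplings that forms a graph of bounded degree. Then $E$ has an encoding with margin $\Lambda$, $V=O(M\ell^3)$ and $J=O(J_0/M+\Lambda)$.*

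*Proof.* There are $O(\ell^2)$ wires, since each contains an $X$ rod.

*Step 1: constraints.* For each wire $w$ and each $i\in\alpha(w)$, introduce a copy $s_{i,w}$ of $s_i$. Write $\bar\tau=(1-\tau)/2\in\{0,1\}$, and likewise for other spins. With $p$ ancilla bits $y_{w,j}$ per wire, define

$$P_w=\Big(\bar\tau_w+\sum_{i\in\alpha(w)}\bar s_{i,w}-\sum_{j=1}^{p}2^jy_{w,j}\Big)^2 .$$

This two-body term is a nonnegative integer. It can vanish only if $\tau_w=\prod_i s_{i,w}$, and then it vanishes for exactly one ancilla configuration.

Join the copies of each $s_i$ by an expander. Let $P$ be $\sum_wP_w$ plus the number of expander edges whose ends disagree.

Read $\hat s_i$ as the majority of the copies of $s_i$, with a fixed rule for ties. By expansion, the number of minority copies is at most $1/\eta$ times the number of disagreeing edges.

A wire with $\tau_w\ne\prod_{i\in\alpha(w)}\hat s_i$ either has $P_w\ge1$ or owns a minority copy. There are therefore at most $P/\eta$ such wires, and correcting one changes $E_{\rm wire}$ by at most $2J_0$. Hence

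$$H'\equiv\frac{E_{\rm wire}}M+\Big(\frac{2J_0}{\eta M}+2\Lambda\Big)P\ \ge\ \frac{E(\hat s)}M+2\Lambda P. \tag{7}$$

The couplings and field of each spin in $H'$ have total magnitude at most some $J_1=O(J_0/M+\Lambda)$.

*Step 2: routing.* Give every copy and ancilla its own $X$ rod, which adds $O(\ell)$ levels. The couplings not yet realized form a graph of bounded degree on $X$ rods. Extend all $X$ rods into a new section of the woodpile.

To couple $X(v,k)$ to $X(v',k')$, choose an index $u$ in the new section and attach $Y(u,k)$ and $Z(u,v')$ to the first spin. By Eq. (4), its set remains connected and now touches $X(v',k')$.

Two couplings need different $u$ only if they share $k$ or share $v'$. Each coupling conflicts with $O(\ell)$ others, so a greedy choice uses $O(\ell)$ indices. The resulting block still has side $O(\ell)$.

*Step 3: ferromagnetic bonds.* In each spin's set choose a spanning tree with coupling $J_1+\Lambda$, and put the field at its root. A tree with a broken bond shifts the energy from $H'(\text{root values})$ by at most $2J_1$, while each broken bond costs $2(J_1+\Lambda)$. The block energy is thus at least $H'(\text{root values})$ plus $2\Lambda$ per broken bond.

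*Step 4: repetition.* Place $M$ blocks end to end along $x$. For each $i$, join the $X$ rods of the wire labeled $\{i\}$ in adjacent blocks by a ferromagnetic bond of strength $\Lambda$. Let $n_D$ be the number of broken bonds plus the sum of $P$ over the blocks. It vanishes exactly when all blocks represent the same $s$. Summing Eq. (7) over the blocks gives Eq. (2). ∎

*Proof of Theorem 2.* Put $\ell=\lceil N^{p/3}\rceil$. Split every $\alpha$ with $|\alpha|\ge2$ into two nonempty parts, of sizes at most $\lfloor p/2\rfloor$ and $\lceil p/2\rceil$. The coefficients then form a matrix with $\Theta(N^{\lfloor p/2\rfloor})$ rows and $\Theta(N^{\lceil p/2\rceil})$ columns.

Both numbers are $\Omega(\ell)$, because $\lfloor p/2\rfloor\ge p/3$. The matrix can therefore be cut into $O(N^p/\ell^2)=O(\ell)$ tiles of size at most $\ell\times\ell$.

Place tile $k$ on level $k$. Its row $v$ is the wire $X(v,k)$, and its column $u$ is the wire $Y(u,k)\cup X(\ell+u,k)$. Every row of a tile touches every column. A further $N\le\ell^2$ wires, labeled $\{i\}$ and each a single $X$ rod, carry the fields. The Lemma applies with $J_0=\ell$. ∎

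### C. Compression for sparse graphs

For bounded degree, Ref. [12] compresses its layout to $O(N^2)$ spins. Routing every edge separately as in Ref. [18] gives volume $O(m^{3/2})$ for $m$ edges. The next result improves on both $N^2$ and $m^{3/2}$ throughout $N\ll m\ll N^2$, with no assumption on the degrees.

**Theorem 3.** *Fix a graph with $N$ vertices and at most $m$ edges, where $N\le m\le N^2$. Every two-body cost function on it has an encoding with margin $\Lambda$, $V=O(MN\sqrt m)$ and $J=O((m/N)^{2/3}/M+\Lambda)$.*

*Proof.* Put $\ell=\lceil(N\sqrt m)^{1/3}\rceil\ge\sqrt N$. We build a wire model in rounds.

Suppose $m'>N$ edges remain, and set $D=\lceil m'/N\rceil\le N$. Orient the edges. Split each vertex into *row vertices* with at most $D$ outgoing edges and *column vertices* with at most $D$ incoming edges. There are at most $2N$ of each kind.

Let $t=\lfloor\sqrt{N/D}\rfloor$, and let $G$ be the least multiple of $\ell$ with $G\ge8N/t$. Place the row vertices uniformly at random in distinct slots of $G$ groups with $t$ slots each. Place the column vertices independently in the same way. Collect the groups into bundles of $\ell$.

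Each pair of a row bundle and a column bundle receives a slab of $t$ levels, one level per slot. In this slab, the row vertices of the $v$th group are the wires $X(v,k)$. The column vertices of the $u$th group are the wires $Y(u,k)\cup X(\ell+u,k)$. Each wire is labeled by its original vertex.

The segment of $Z(u,v)$ inside the slab touches all wires of both groups. By attaching it to one row wire, we can realize one edge between these groups.

Call an edge *good* if

- no other edge joins the same two groups, and
- each of its two ends has at most $10D\ell/G$ other edges in the same slab.

Two vertices of the same kind share a group with probability at most $1/G$, and a bundle with probability at most $\ell/G$. The first condition therefore fails with probability at most

$$\frac{2D}{G}+\frac{m'}{G^2}\le\frac14+\frac1{64}.$$

By Markov's inequality, the second fails with probability at most $1/5$. The total is below $1/2$, so some placement makes at least half of the edges good. We realize those edges and start the next round.

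Each wire carries at most $1+10D\ell/G=O(\ell\sqrt{D/N}+1)=O((m/N)^{2/3})$ couplings. Since $t=\Theta(N/\sqrt{m'})$, the number of levels used in a round is

$$(G/\ell)^2t=O\Big(\frac{N\sqrt{m'}}{\ell^2}+\frac N{\sqrt{m'}}\Big).$$

As $m'$ at least halves in each round, both terms sum geometrically. Their totals are $O(\ell)$ and $O(\sqrt N)=O(\ell)$.

When at most $N$ edges remain, give each of them two new $X$ rods and leave its coupling to the routing step. Add $N$ wires for the fields and apply the Lemma. ∎

## III. Requirement on the coupling strength

We now show that Theorems 1 and 2 are optimal. The hardware may be much more general than ours.

Its $V$ sites lie in $\mathbb Z^d$ and may have any finite sets of states. Its energy is $H_P=\sum_xh_x$, where $h_x$ is any function of the sites within $\ell^\infty$ distance $R\ge1$ of $x$. We assume $|h_x|\le J_x$ for all instances and configurations, and put $W=\sum_xJ_x$. A nearest-neighbor Ising model has $W\le(d+1)VJ$.

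Call an encoding *local* if, for a constant $r$, at least one of the following holds.

- **(A)** The sites are fixed. For each site $x$, the term $h_x$ and the code values $\sigma_x(s)$ depend on a fixed set of at most $r$ coefficients $K_\alpha$. The dependence on $s$ is arbitrary.
- **(B)** $p=2$, and each code value $\sigma_x(s)$ depends on at most $r$ logical spins. The layout and the couplings may depend on the instance arbitrarily.

Our constructions in Theorems 1 and 2 are local. So are the parity architecture, the wires of Ref. [12], and all minor embeddings, including those tailored to an instance.

**Theorem 4.** *Every local encoding that satisfies* (E1) *and* (E2) *for all cost functions (1) obeys*

$$V\ge\kappa N^p,\qquad W\ge\kappa N^{p+p/d} \tag{8}$$

*for large $N$, where $\kappa>0$ depends only on $p,d,r,R$.*

For $d=3$ and $\Lambda=1$, Theorem 2 attains this bound for every $1\le M\le N^{p/3}$. For $d=2$, which includes any bounded number of layers, two-body problems require $VJ=\Omega(N^3)$. Thus no planar local encoding with $O(N^2)$ sites has sublinear couplings. Earlier lower bounds concerned particular schemes [7,8].

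### A. Cutting the lattice

Put $\rho=r+r(2R+1)^d$. On code states, $h_x$ depends on at most $\rho$ coefficients in case (A), and on at most $\rho$ logical spins in case (B).

In case (A), (E1) requires every coefficient to enter some term, so $\rho V\ge\binom Np$. In case (B), take all $K_{ij}=1$. Every pair of spins must then enter some term together, so $\rho^2V\ge\binom N2$. This proves the first bound in Eq. (8).

For the second bound we use a shifted partition, as in lattice approximation algorithms [20]. Tile $\mathbb Z^d$ by cubes of side $\ell>2R$. Call $x$ a *seam site* if its $R$-neighborhood meets several cubes. For a cube $B$, define

- $f_B$, the sum of $h_x$ over the non-seam sites of $B$;
- $w_B$, the sum of $J_x$ over the seam sites whose neighborhoods meet $B$.

Then $|H_P-\sum_Bf_B|\le\sum_Bw_B$.

Under a random shift of the tiling, a site is a seam site with probability at most $2dR/\ell$. Its neighborhood meets at most $2^d$ cubes. We may therefore fix a shift with

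$$\sum_Bw_B\le2^{d+1}dR\,W/\ell. \tag{9}$$

Let $\sigma$ and $\sigma'$ be two ground states. Replacing $\sigma$ by $\sigma'$ inside $B$ cannot lower the energy, and it changes the seam terms by at most $2w_B$. The same holds with the roles exchanged. Hence

$$|f_B(\sigma)-f_B(\sigma')|\le2w_B. \tag{10}$$

Below we abbreviate $f_B(\sigma(s))$ to $f_B(s)$.

### B. Locally programmed encodings

Assume (A). Choose disjoint groups $A_1,\dots,A_p,A'_1,\dots,A'_p$ of $n=\lfloor N/2p\rfloor$ spins each. Let $\mu_k$ and $\mu'_k$ be their mean magnetizations. Consider the instances

$$E_L=-n^p\Big(\prod_k\mu_k+\prod_k\mu'_k\Big)+\sum L_{i_1\dots i_p}s_{i_1}\cdots s_{i_p},\qquad|L_{i_1\dots i_p}|\le\frac1p,$$

where the sum runs over $A_1\times\dots\times A_{p-1}\times A'_p$. These have the form (1).

Let $s$ have all spins up, and let $s'$ be obtained from it by flipping $A'_1$ and $A'_p$. Their energies are $-2n^p+\sum L$ and $-2n^p-\sum L$.

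*If $\sum L=0$, both are minimizers.* Take any configuration. Let $\epsilon$ and $\epsilon'$ be the largest fractions of minority spins among the unprimed and primed groups. The first part of $E_L$ is at least $-2n^p+2n^p(\epsilon+\epsilon')$.

Replacing every spin by the majority of its group turns the last sum into $\pm\sum L=0$. This replacement alters at most a fraction $(p-1)\epsilon+\epsilon'$ of its terms, each by at most $2/p$. The last sum was therefore at least $-2n^p(\epsilon+\epsilon')$. Hence $E_L\ge-2n^p$, as claimed.

Now take $\ell=\lfloor(n^p/2\rho)^{1/d}\rfloor$, and let $L^*$ have all entries equal to $1/p$. For a given cube, $f_B(s)$ and $f_B(s')$ depend on a set of at most $n^p/2$ entries of $L$. Keep those entries at $1/p$, and change the others so that $\sum L=0$.

For this modified instance, (E2) and Eq. (10) give $|f_B(s)-f_B(s')|\le2w_B$. The left side is unaffected by the modification, so the inequality also holds for $L^*$.

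Summing over the cubes and applying (E1) to $L^*$ gives

$$\frac{2n^p}{p}=E_{L^*}(s)-E_{L^*}(s')\le4\sum_Bw_B .$$

With Eq. (9), this yields $W=\Omega(n^p\ell)=\Omega(N^{p+p/d})$.

### C. Layouts tailored to the instance

Assume (B). We may take $N$ odd, by decoupling and fixing one spin if necessary. We use the single instance $E=\sum_{i<j}s_is_j$, whose minimizers are the configurations with $\sum_is_i=\pm1$.

Let $I_x$ be the set of at most $\rho$ logical spins on which the code values within distance $R$ of $x$ depend. Choose the largest $\ell$ with $\rho^2\ell^d\le(N-1)^2/4$.

Fix a cube $B$. Call two logical spins *partners* if they lie in a common $I_x$ for a non-seam site $x\in B$. Call a spin *light* if it has at most $(N-1)/2$ partners. There are at most $(N-1)^2/4$ ordered pairs of partners, so at least $(N+1)/2$ spins are light.

The change of $f_B$ on flipping a light spin $i$ depends only on $s_i$ and its partners. We can therefore reset the remaining spins so that $\sum_{j\ne i}s_j=0$. The configurations before and after the flip are then both minimizers.

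In the argument for Eq. (10), only seam terms with $i\in I_x$ now change. The change of $f_B$ is thus at most $2w_{B,i}$, where $w_{B,i}$ is the part of $w_B$ coming from those terms. Moreover, $\sum_iw_{B,i}\le\rho w_B$.

Start from the all-up configuration $s^+$ and flip $(N-1)/2$ light spins one at a time. We reach a minimizer, and $f_B$ changes by at most $2\rho w_B$. Equation (10) compares this minimizer with a fixed minimizer $s^*$, so that

$$f_B(s^+)-f_B(s^*)\le(2\rho+2)w_B .$$

Summing over the cubes and using (E1) gives

$$\frac{N^2-1}{2}=E(s^+)-E(s^*)\le(2\rho+4)\sum_Bw_B .$$

With Eq. (9), this yields $W=\Omega(N^2\ell)=\Omega(N^{2+2/d})$ and completes the proof of Theorem 4. ∎

## IV. Finite temperature effect

Reference [12] bounds the thermal error of an individual wire. For the architecture of Theorem 1, the margin controls the entire device.

Let $\beta=1/T$ and $\mathcal Z_E=\sum_se^{-\beta E(s)}$. Equation (2) and Jensen's inequality give

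$$\mathcal Z=\sum_\sigma e^{-\beta H_P(\sigma)}\le\Big\langle\sum_\sigma e^{-\beta E(\hat s(\sigma))}\,e^{-2\beta\Lambda n_D(\sigma)}\Big\rangle .$$

Because the nets are connected, $\sigma$ is determined by one readout together with the set of broken bonds. There are at most $3V$ ferromagnetic bonds, so $\mathcal Z\le\mathcal Z_E(1+e^{-2\beta\Lambda})^{3V}$. The code states contribute exactly $\mathcal Z_E$. Therefore

$$\Pr(n_D>0)\le3Ve^{-2\beta\Lambda}. \tag{11}$$

Conditioned on $n_D=0$, the logical spins have exactly the Boltzmann distribution of $E$ at temperature $T$.

Choosing $\Lambda=(T/2)\ln(3V/\varepsilon)$ thus reproduces that distribution within total variation distance $\varepsilon$. At fixed $T$ and $\varepsilon$, the optimal relation $VJ=O(N^{8/3})$ persists down to $J=O(\log N)$.

## V. Experimental considerations

Theorem 1 uses the same ingredients as Ref. [12]: local fields, fixed ferromagnetic bonds and programmable nearest-neighbor bonds. Each spin has at most four active bonds, and each contact depends linearly on one coefficient. For $M=1$, all readout sites lie in the bottom plane.

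For example, take $N=729$ and $M=1$. The woodpile fills a box of $2.4\times10^6$ sites and works for any $J>162$. The layout of Ref. [12] fills a box of $1.9\times10^8$ sites, and its guarantee requires couplings above $728$.

As in that proposal, some adjacent atoms must remain uncoupled. We have not designed a dressing scheme for the woodpile pattern.

Increasing $M$ lowers all couplings relative to the logical energies and the temperature. It does not reduce the ratio between ferromagnetic bonds and contacts, which remains of order $N^{2/3}$.

## VI. Discussion and outlook

We have determined, up to constant factors, the cost of all-to-all connectivity for local encodings in three dimensions. Relative to the quantum wire architecture, the number of spins falls by a factor of order $N$, and the coupling strength simultaneously falls by a factor of order $N^{1/3}$. The reduction in coupling strength is impossible for planar local encodings with $O(N^2)$ spins.

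Three questions remain open here.

1. Our theorems concern the problem Hamiltonian and its thermal state. They do not bound the minimum gap during the anneal. Perturbative mediators can reproduce the spectrum with the transverse field present, at a much larger energy scale [21], and it would be useful to combine them with nets.
2. Theorem 4 does not cover encodings that violate both (A) and (B), such as arithmetic circuits compiled from the whole instance. It also does not cover encodings that give up (E1).
3. We have not proved Theorem 3 optimal at intermediate edge densities.
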